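\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Cyclic cubic fourfolds]{A short proof that cyclic cubic fourfolds have finite--dimensional motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laterveer proved that the smooth cubic fourfolds $f(x_0,\ldots,x_4)+x_5^3=0$ have finite--dimensional motive, of abelian type. We give a short proof, in which the Kuga--Satake correspondence and the spreading of cycles over a family are replaced by the set--theoretic intersection of two explicit subvarieties.
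\end{abstract}

\maketitle

\section{Introduction}

Kimura \cite{Kim} and O'Sullivan have conjectured that all Chow motives are finite--dimensional. This is known for motives of abelian type, that is, for those built from curves. It is open for the general cubic fourfold, but Laterveer \cite[Theorem 3.1]{Lat} has settled the case of cyclic triple covers of $\PP^4$. This note gives a simpler proof of his theorem:

\begin{nonumbering}[=theorem \ref{main}]
Let $f(x_0,\ldots,x_4)$ be the equation of a smooth complex cubic threefold. Then the motive of the cubic fourfold
\[ X=\bigl\{f(x_0,\ldots,x_4)+x_5^3=0\bigr\}\ \subset\ \PP^5 \]
is of abelian type, and in particular finite--dimensional.
\end{nonumbering}

As in \cite{Lat}, the motive of $X$ will be embedded in that of $Z\times E$, where $Z$ is the cubic fivefold $f+x_5^3+x_6^3=0$ and $E$ is the Fermat cubic curve. The motive of a cubic fivefold is well known to come from curves, so the difficulty lies in the embedding. In cohomology, it was found by van Geemen and Izadi \cite[Corollary 5.3]{GI}, who generalized an example of Voisin by means of half twists of Hodge structures and the Shioda--Katsura map $X\times E\dashrightarrow Z$. To reach rational equivalence, Laterveer splits their injection using the semisimplicity of numerical motives, and spreads the splitting over the family of all $X$ by Voisin's method. He concludes with a Leray spectral sequence argument, a theorem of L. Fu on the Chow groups of the fibre square of the family, and specialization. I am not aware of another proof in the literature; later accounts such as \cite[Theorem 2.11]{BL} refer to this one.

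Here we write down the embedding and its left--inverse directly. Let $W$ be the closure of the graph of the Shioda--Katsura map, and let $W_\tau$ be the copy of $W$ obtained by multiplying one coordinate of $E$ by a cube root of unity. The intersection defining ${}^tW\circ W_\tau$ turns out to be proper, and listing its components gives
\[ {}^tW\circ W_\tau=a\,\Delta_X+b\,\Gamma_\sigma\ ,\qquad a,b>0\ ,\]
where $\sigma$ is the covering automorphism of $X$. Since $\sigma$ has order $3$, the right--hand side is invertible, whatever the values of $a$ and $b$. The argument takes place on the given $X$, and needs no Hodge theory. It also applies to cyclic covers of any odd degree and any dimension (corollary \ref{odd}).

\begin{convention}
We work over $\C$. The Chow groups $A_j$ and $A^j$, graded by dimension and codimension, have $\QQ$--coefficients. In the category $\MM_{\rm rat}$ of Chow motives, twists are normalized by
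\[ \operatorname{Hom}\bigl(h(M)(i),h(N)(j)\bigr)=A^{\dim M+j-i}(M\times N)\ .\]
The symbols $\Delta_M$, $\Gamma_g$ and ${}^t\Gamma$ stand for the diagonal of $M$, the graph of a morphism $g$ and the transpose of a correspondence $\Gamma$.
\end{convention}

\section{Preliminaries}

\subsection{Finite--dimensional motives}

A motive is of \emph{abelian type} if it can be obtained from motives of smooth projective curves by taking twists, finite direct sums, tensor products and direct summands. We need only one fact about finite--dimensionality:

\begin{theorem}[Kimura \cite{Kim}]\label{kim}
A motive of abelian type is finite--dimensional.
\end{theorem}

\subsection{Cubic fivefolds}

The next proposition is standard. It is also an input of \cite{Lat}, where it is obtained from \cite[Theorem 4]{Vial}. We recall the argument for the reader's convenience.

\begin{proposition}\label{five}
The motive of a smooth cubic fivefold $Z\subset\PP^6$ is of abelian type.
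\end{proposition}

\begin{proof}
One has $A_0(Z)=A_1(Z)=\QQ$ \cite{ELV}, \cite{Ot}. By the generalized Bloch--Srinivas decomposition of the diagonal \cite[Theorem 10.29]{Vo}, this implies
\[ \Delta_Z=P+R\ \ \ \hbox{in}\ A^5(Z\times Z)\ ,\]
where $P$ is a linear combination of products of subvarieties of $Z$, and $R$ is supported on $T\times Z$ for a closed $T\subset Z$ of pure dimension $3$. Let $i\colon\wt T\to Z$ be induced by a resolution of $T$. Then $R=R'\circ i^\ast$ for some $R'\in A_5(\wt T\times Z)$.

The endomorphisms of $h(Z)$ that factor through a motive of abelian type form a two--sided ideal $\II$. It contains $P$ and ${}^tP$, since a product cycle factors through a twist of the motive of a point. Hence
\[ \Delta_Z=\Delta_Z\circ{}^t\Delta_Z\equiv R'\circ(i^\ast\circ i_\ast)\circ{}^tR'\pmod{\II}\ .\]
Now $i^\ast\circ i_\ast\in A^5(\wt T\times\wt T)$ is a $1$--cycle. An irreducible curve in $\wt T\times\wt T$, with normalization $C$ and projections $q_1,q_2\colon C\to\wt T$, is the correspondence $(q_2)_\ast\circ q_1^\ast$, which factors through a twist of $h(C)$. So $\Delta_Z\in\II$, and $h(Z)$ is a direct summand of a motive of abelian type.
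\end{proof}

\subsection{The Shioda--Katsura map}

\begin{notation}\label{not}
Write $x=(x_0,\ldots,x_4)$, and let $f(x)$ define a smooth cubic threefold. The varieties
\[ \begin{split}
X&=\bigl\{[x:t]\in\PP^5\ \big\vert\ f(x)+t^3=0\bigr\}\ ,\\
Z&=\bigl\{[x:y:z]\in\PP^6\ \big\vert\ f(x)+y^3+z^3=0\bigr\}\ ,\\
E&=\bigl\{[u:v:w]\in\PP^2\ \big\vert\ u^3+v^3=w^3\bigr\}
\end{split}\]
are smooth. Let $Y\subset X$ be the threefold $t=0$. The rational map of Shioda and Katsura \cite{SK} is
\[ \phi\colon\ X\times E\ \dashrightarrow\ Z\ ,\qquad \bigl([x:t],[u:v:w]\bigr)\ \mapsto\ [wx:tu:tv]\ .\]
It is regular where $w\neq0$. We denote by $W\subset X\times Z\times E$ the closure of its graph, an irreducible variety of dimension $5$.
\end{notation}

\begin{lemma}\label{points}
Every point of $W$ has the form
\[ \bigl([x:t],\ [\lambda x:\mu u:\mu v],\ [u:v:w]\bigr)\ ,\qquad\hbox{with}\ \ (\lambda,\mu)\neq(0,0)\ \ \hbox{and}\ \ \lambda t=\mu w\ .\]
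\end{lemma}

\begin{proof}
Points of the graph have this form, with $(\lambda,\mu)=(w,t)$, so it suffices to see that such triples form a closed set. The non--zero pairs of vectors $\bigl(\lambda(x,t),\mu(u,v,w)\bigr)$, up to a common scalar, form a $\PP^1$--bundle over $X\times E$. Because $x\neq0$ on $X$ and $(u,v)\neq(0,0)$ on $E$, the displayed formula defines a morphism from this projective variety to $X\times\PP^6\times E$. Our set is the image of the closed subset $\lambda t=\mu w$.
\end{proof}

\section{Main}

\begin{theorem}\label{main}
Let $X$, $Z$ and $E$ be as in notation \ref{not}. Then $h(X)$ is a direct summand of $h(Z\times E)(1)$ in $\MM_{\rm rat}$. Consequently, $h(X)$ is of abelian type and finite--dimensional.
\end{theorem}

\begin{proof}
Put $\zeta=\exp(2\pi i/3)$, and define automorphisms of $X$ and $E$ by
\[ \sigma[x:t]=[x:\zeta t]\ ,\qquad \tau[u:v:w]=[u:\zeta v:w]\ .\]
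Let $W_\tau=\{(\xi,p,e)\mid(\xi,p,\tau e)\in W\}$. Both $W$ and $W_\tau$ have codimension $5$ in $X\times Z\times E$, so they give morphisms
\[ h(X)\ \xrightarrow{\ W_\tau\ }\ h(Z\times E)(1)\ \xrightarrow{\ {}^tW\ }\ h(X)\ .\]
The composition is the push--forward to $X\times X$ of the intersection product of $W_\tau\times X$ and $X\times{}^tW$. These are $9$--dimensional subvarieties of the smooth $14$--dimensional variety $X\times Z\times E\times X$. Let us determine their set--theoretic intersection
\[ I=\bigl\{(\xi,p,e,\xi')\ \big\vert\ (\xi,p,\tau e)\in W\ \hbox{and}\ (\xi',p,e)\in W\bigr\}\ .\]

Take a point of $I$, with $\xi=[x:t]$, $\xi'=[x':t']$ and $e=[u:v:w]$. By lemma \ref{points},
\[ p=[\lambda x:\mu u:\zeta\mu v]=[\lambda'x':\mu'u:\mu'v]\ ,\qquad \lambda t=\mu w\ ,\qquad\lambda't'=\mu'w\ .\]
After rescaling $(\lambda',\mu')$, we have
\[ \lambda'x'=\lambda x\ ,\qquad \mu'u=\mu u\ ,\qquad\mu'v=\zeta\mu v\ .\]
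There are three cases.
\begin{enumerate}
\item[(i)] $v=0$. Then $u,w\neq0$, so $p=\phi(\xi,\tau e)$ and $\mu'=\mu$. Thus $\lambda't'=\lambda t$. Moreover $\lambda\neq0$, since otherwise $\lambda t=\mu w$ would force $\mu=0$ as well. Hence $\xi'=\xi$.
\item[(ii)] $u=0$. Then $v,w\neq0$, so $p=\phi(\xi,\tau e)$ and $\mu'=\zeta\mu$. Thus $\lambda't'=\zeta\lambda t$, and $\lambda\neq0$ as before. Hence $\xi'=\sigma\xi$.
\item[(iii)] $uv\neq0$. Then $\mu=\mu'=\zeta\mu$, so $\mu=\mu'=0$ and $\lambda,\lambda'\neq0$. Hence $t=t'=0$, $\xi'=\xi\in Y$ and $p=[x:0:0]$.
\end{enumerate}
It follows that $I$ is contained in the union of the seven irreducible fourfolds
\[ \begin{aligned}
V_e&=\bigl\{(\xi,\phi(\xi,\tau e),e,\xi)\ \big\vert\ \xi\in X\bigr\}&&\hbox{for the three $e\in E$ with $v=0$}\ ,\\
V_e&=\bigl\{(\xi,\phi(\xi,\tau e),e,\sigma\xi)\ \big\vert\ \xi\in X\bigr\}&&\hbox{for the three $e\in E$ with $u=0$}\ ,\\
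V&=\bigl\{([x:0],[x:0:0],e,[x:0])\bigr\}\cong Y\times E\ .
\end{aligned}\]
Conversely, the six $V_e$ lie in $I$, because $\phi(\xi,\tau e)$ equals $\phi(\xi,e)$ when $v=0$, and equals $\phi(\sigma\xi,e)$ when $u=0$.

So $I$ has the expected dimension $9+9-14=4$. The intersection product is therefore the sum of the components of $I$, each with a strictly positive multiplicity \cite[Proposition 8.2]{F}. The projection to $X\times X$ contracts $V$ to a threefold, and maps each $V_e$ isomorphically onto $\Delta_X$ (if $v=0$) or onto $\Gamma_\sigma$ (if $u=0$). Hence there are integers $a,b>0$ such that
\begin{equation}\label{key}
{}^tW\circ W_\tau=a\,\Delta_X+b\,\Gamma_\sigma\ \ \ \hbox{in}\ A^4(X\times X)\ .
\end{equation}
Since $\sigma^3$ is the identity,
\begin{equation}\label{inv}
\bigl(a^2\Delta_X-ab\,\Gamma_\sigma+b^2\Gamma_{\sigma^2}\bigr)\circ\bigl(a\,\Delta_X+b\,\Gamma_\sigma\bigr)=(a^3+b^3)\,\Delta_X\ .
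\end{equation}
Thus $W_\tau$ has a left--inverse, and $h(X)$ is a direct summand of $h(Z)\otimes h(E)(1)$. It is then of abelian type by proposition \ref{five}, and finite--dimensional by theorem \ref{kim}.
\end{proof}

\begin{remark}
The idea of relating $X$ to $Z\times E$ through $\phi$ belongs to van Geemen and Izadi \cite{GI}. The existence of an embedding of Chow motives, with some Lefschetz motives added to the target, is due to Laterveer \cite{Lat}. What this note adds is the identity \eqref{key}. The purpose of $\tau$ is to move $W$ into a position where the intersection is proper, which it is not for ${}^tW\circ W$.
\end{remark}

\section{Consequences}

The Shioda--Katsura map is normally used to pass finite--dimensionality from smaller hypersurfaces to larger ones, as in \cite{Lat2}. The proof above goes in the opposite direction, and it uses nothing special to cubic fourfolds before its last sentence:

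\begin{corollary}\label{odd}
Let $f(x_0,\ldots,x_n)$ define a smooth hypersurface of odd degree $d\ge3$ in $\PP^n$, where $n\ge1$. Let $X\subset\PP^{n+1}$, $Z\subset\PP^{n+2}$ and $E\subset\PP^2$ be given by
\[ f(x)+t^d=0\ ,\qquad f(x)+y^d+z^d=0\ ,\qquad u^d+v^d=w^d\ .\]
Then $h(X)$ is a direct summand of $h(Z\times E)(1)$. In particular, if $h(Z)$ is of abelian type, then so is $h(X)$.
\end{corollary}

\begin{proof}
Keep the formulae for $\phi$, $\sigma$ and $\tau$, with $\zeta=\exp(2\pi i/d)$. Lemma \ref{points} and cases (i)--(iii) are unchanged. There are now $2d$ varieties $V_e$. These and $V$ have the expected dimension $n$, so \eqref{key} holds in $A^n(X\times X)$. In place of \eqref{inv}, observe that for odd $d$ the element $a+bs$ divides $a^d+b^d\neq0$ in the ring $\QQ[s]/(s^d-1)$.
\end{proof}

\end{document}
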